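\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Degenerate Monge-Amp\`ere equations]{Boundary $C^2$ regularity with measurable right hand side and a Liouville theorem for degenerate Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study convex solutions of
$$\det D^2u=f\quad\mbox{in }\Om,\qquad \lambda\, d_{\p\Om}^\alpha\le f\le\Lambda\, d_{\p\Om}^\alpha,\qquad\alpha>0,$$
with $f$ only measurable. We prove that they are twice differentiable at the boundary points where the data is $C^2$ and separates quadratically from the tangent plane. This removes the continuity assumption from a theorem of Savin. We also find the optimal rate of vanishing of $f$ for this conclusion. Finally, we classify the convex solutions of $\det D^2u=x_n^\alpha$ in a half-space with quadratic boundary values, in all dimensions, for all $\alpha>-2$, and with no condition at infinity.
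\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the second order behavior at the boundary of convex solutions to
$$\det D^2u=f\quad\mbox{in }\Om\subset\R^n,\qquad n\ge2,$$
when $f$ vanishes on $\p\Om$. The model case is $f\sim d_{\p\Om}^\alpha$, where $d_{\p\Om}$ is the distance to $\p\Om$ and $\alpha>0$.

For positive $f$, boundary estimates go back to Ivochkina \cite{I}, Krylov \cite{K} and Caffarelli, Nirenberg and Spruck \cite{CNS}, and sharp versions are due to Trudinger and Wang \cite{TW} and Savin \cite{S1}. For $f\ge0$, Guan, Trudinger and Wang \cite{GTW} proved global $C^{1,1}$ bounds when $f^{1/(n-1)}\in C^{1,1}$. The equation with $f=g\,d_{\p\Om}^\alpha$ was studied in the plane by Hong, Huang and Wang \cite{HHW}, and in all dimensions by Savin \cite{S2}, who obtained a pointwise $C^2$ estimate for continuous $g$. For H\"older continuous $g$, Schauder estimates were proved by Le and Savin \cite{LS}; see also \cite{CJLL}. Negative powers were treated by Savin and Zhang \cite{SZ}. We show here that the pointwise $C^2$ estimate needs no regularity of $g$ at all.

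We write $X=(x,t)\in\R^{n-1}\times\R$. The setting is that of \cite{S2}. The domain $\Om$ is bounded and convex, and
\begin{equation}\label{dom}
\Om\subset\{t>0\}\quad\mbox{contains a ball tangent to $\{t=0\}$ at the origin.}
\end{equation}
The function $u\in C(\ov\Om)$ is convex and has a horizontal tangent plane at the origin:
\begin{equation}\label{tan}
u\ge0,\qquad u(0)=0,\qquad \inf_\Om u/t=0.
\end{equation}
For some positive definite quadratic form $Q$ on $\R^{n-1}$,
\begin{equation}\label{data}
u=Q(x)+o(|X|^2)\quad\mbox{on }\p\Om,\qquad u>0\quad\mbox{on }\p\Om\setminus\{0\}.
\end{equation}

Our main result is the following (Theorem \ref{T2} is a more general, quantitative version).

\begin{thm}\label{T01}
Assume \eqref{dom}--\eqref{data}, and that near the origin
$$\lambda\,d_{\p\Om}^\alpha\le\det D^2u\le\Lambda\,d_{\p\Om}^\alpha$$
with positive constants $\alpha,\lambda,\Lambda$. Then $u$ is $C^2$ at $0$. More precisely, there is $\tau\in\R^{n-1}$ such that
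\begin{equation}\label{exp}
u(X)=Q(x-t\tau)+o(|X|^2).
\end{equation}
If the error in \eqref{data} is $O(|X|^{2+\alpha'})$ for some $\alpha'>0$, then the error in \eqref{exp} is $O(|X|^{2+\gamma})$ for some $\gamma>0$.
\end{thm}

In \cite[Theorem 1.1]{S2} the function $g=f/d_{\p\Om}^\alpha$ is continuous at $0$, and a further term $a\,t^{2+\alpha}$ of the expansion is identified. There is no such term in our setting, as $|x|^2/2+G(t)$ with $G''=t^\alpha(2+\sin\log t)$ shows. Moreover, the proof in \cite{S2} rests on a description of the boundary sections which, as pointed out there, fails if $g$ is only bounded.

We prove \eqref{exp} whenever $f$ is bounded on each convex set by a fixed multiple of its average there, and
\begin{equation}\label{dini}
f(X)\le\omega(|X|),\qquad \int_0^1\frac{\sqrt{\omega(r)}}{r}\,dr<\infty,
\end{equation}
with $\omega$ nondecreasing. Condition \eqref{dini} is optimal: for every continuous doubling $\omega$ for which the integral diverges, there is a counterexample with $f=(1+o(1))\omega(t)$. For instance, if $f\sim|\log d_{\p\Om}|^{-\beta}$, then the theorem holds exactly when $\beta>2$.

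Without any lower bound on $f$, the solution is still $C^{1,1}$ at the origin, and we can describe exactly how \eqref{exp} may fail.

\begin{thm}\label{T02}
Assume \eqref{dom}--\eqref{data} and $0\le\det D^2u\le\Lambda|X|^\alpha$ for some $\alpha>0$. Then there is a nonempty compact convex set $K\subset\R^{n-1}$ such that
$$u(X)=\min_{\tau\in K}Q(x-t\tau)+o(|X|^2).$$
Every such set $K$ occurs.
\end{thm}

Our last result classifies the solutions of the model problem in a half-space.

\begin{thm}\label{T03}
Let $\alpha>-2$. A convex function $u\in C(\ov{\R^n_+})$ satisfies
\begin{equation}\label{half}
\det D^2u=t^\alpha\quad\mbox{in }\R^n_+,\qquad u(x,0)=\tfrac12|x|^2,
\end{equation}
if and only if
$$u(x,t)=\tfrac12\,(x-t\tau)\cdot(I+tA)^{-1}(x-t\tau)+G(t),$$
where $\tau\in\R^{n-1}$, $A\ge0$ is a symmetric matrix, $G''=t^\alpha\det(I+tA)$ and $G(0)=0$.
\end{thm}

For $\alpha\le-2$ there are no solutions (Remark \ref{none}). Savin \cite[Theorem 1.2]{S2} showed that if $\alpha\ge0$ and $u=O(|X|^{3+\alpha-\eps})$, then $u$ has the form above with $A=0$. He also exhibited the solution with $A=e_1\otimes e_1$. The range $-1<\alpha<0$ was considered in \cite{SZ}, again under growth conditions. By Theorem \ref{T03}, the condition $u(0,t)=o(t^{3+\alpha})$ as $t\to\infty$ already forces $A=0$.

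To our knowledge, the classification without growth conditions was known only for $n=2$, where the partial Legendre transform makes the equation linear; see \cite{F} for $\alpha=0$ and Wang and Zhou \cite{WZ} for $\alpha>-2$. Liouville theorems for related problems with Neumann type or free boundary conditions can be found in \cite{JS,JT,JTX,LLMZ}.

Several ideas from \cite{S2} enter our proofs. The barrier in Lemma \ref{grad} is adapted from the one used there for tangent cones. The rescaling in Section \ref{s3} and Step 1 of Section \ref{s8} follow the corresponding arguments there, and our quotient $\Phi/F$ has a role similar to that of $u_t/t^{1+\alpha}$ in \cite{S2}. The new point for Theorem \ref{T01} is that we do not determine the shape of the sections. We only show that their angular sizes are summable. For Theorem \ref{T03} we find two differential inequalities for the partial Legendre transform, which give matching upper and lower bounds for its Hessian.

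In Section \ref{s2} we state the quantitative results. Section \ref{s3} contains a gradient estimate and the rescaling of sections. Theorem \ref{T01} is proved in Section \ref{s4}, and Theorem \ref{T02} in Section \ref{s5}. In Section \ref{s6} we show that normalized half-space solutions form a compact family. In Section \ref{s7} we derive the differential inequalities, and in Section \ref{s8} we prove Theorem \ref{T03}. The examples are in Section \ref{s9}.

\section{Statement of main results}\label{s2}

Set $m=n-1$. Balls in $\R^n$ and $\R^m$ are denoted by $B_r$ and $B_r'$. Equations are understood in the Alexandrov sense. The sections of $u$ at the origin and their heights are
$$S_h:=\{X\in\ov\Om:\ u(X)<h\},\qquad d(h):=\sup_{S_h}t.$$
We fix a small $\rho>0$ and consider the following hypotheses.

\medskip

H1) $\Om$ is open and convex, and $B_\rho(\rho e_n)\subset\Om\subset B_{1/\rho}\cap\{t>0\}$.

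\smallskip

H2) $u\in C(\ov\Om)$ is convex and satisfies \eqref{tan}.

\smallskip

H3) $\rho|X|^2\le u\le\rho^{-1}|X|^2$ on $\p\Om$.

\smallskip

H4) $\det D^2u=f$, and \eqref{dini} holds for a nondecreasing $\omega:(0,\infty)\to[0,1/\rho]$.

\smallskip

H5) For every open convex set $E\subset\Om$,
$$\|f\|_{L^\infty(E)}\le\frac1{\rho|E|}\int_Ef.$$

\medskip

Hypothesis H5 is affine invariant. It holds if $f\sim w(d_{\p\Om})$, with $w$ nondecreasing and $w(2r)\le Cw(r)$. Indeed, let $Y$ be a maximum point of the concave function $d_{\p\Om}$ on $\ov E$. Then $d_{\p\Om}\ge d_{\p\Om}(Y)/2$ on $(Y+E)/2$.

In Sections \ref{s2}--\ref{s4}, positive constants that depend only on $n$ and $\rho$ are called universal and are denoted by $c$, $C$, $h_0$, etc. The first theorem says that the sections concentrate along one transversal ray.

\begin{thm}[Localization along a ray]\label{T1}
Assume H1--H5. There exist $\tau\in\R^m$ and a nondecreasing function $\eta$, with $\eta(h)\to0$ as $h\to0$, such that
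$$S_h\subset\{|x-t\tau|\le\eta(h)\,d(h)\}\qquad\mbox{for }h\le h_0.$$
If $\omega(r)\le r^\alpha/\rho$ with $\alpha>0$, then $|\tau|\le C$ and $\eta(h)\le Ch^\gamma$, where $C,\gamma>0$ depend only on $n,\rho,\alpha$.
\end{thm}

\begin{thm}\label{T2}
Assume H1--H5 and \eqref{data}. Then \eqref{exp} holds. If in addition $\omega(r)\le r^\alpha/\rho$ and $|u-Q(x)|\le|X|^{2+\alpha}/\rho$ on $\p\Om\cap B_\rho$, with $\alpha>0$, then
$$|u(X)-Q(x-t\tau)|\le C|X|^{2+\gamma}\quad\mbox{in }\Om,$$
where $C,\gamma>0$ depend only on $n,\rho,\alpha$.
\end{thm}

\section{Preliminaries and rescaling}\label{s3}

Besides the comparison principle, we use the following standard facts about a convex function $w$ on an open convex set $U$ (see \cite{F}).

\smallskip

F1) (Alexandrov) If $U\subset B_R$, $\det D^2w\le R$, and $w\ge0$ on $\p U$, then $w\ge-C(n,R)\dist(\cdot,\p U)^{1/n}$.

\smallskip

F2) If the oscillation of $w$ in $U$ is at most $h$ and $\det D^2w\ge c_0$, then $c_0|U|^2\le C(n)h^n$.

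\smallskip

F3) (Caffarelli \cite{C}, Pogorelov) Let $\det D^2w$ be smooth and positive. The set where $w$ meets a supporting plane either is a point or has no extreme point in $U$. If $w$ is strictly convex, then it is smooth. Suppose also that $w$ is constant on $\p U$ and $B_{1/R}(Y)\subset U\subset B_R$. Then, in a ball around the minimum point, $D^2w$ is bounded below and all derivatives of $w$ are bounded. The radius and the bounds depend only on $n$, $R$, and on bounds for $\log\det D^2w$ and its derivatives in $U$.

\smallskip

F4) (Pogorelov estimate, see \cite[Theorem 5.1]{S2}) Let $U$ be bounded, $w\in C^4(U)\cap C(\ov U)$, and $w=0$ on $\p U$. If $\det D^2w$ is positive and constant in the direction of a unit vector $e$, then $|w|\,w_{ee}\le C(n,\sup|w_e|)$.

\smallskip

We start with a gradient estimate, which is used for both Theorem \ref{T01} and Theorem \ref{T03}.

\begin{lem}\label{grad}
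Let $U$ be bounded, open and convex, and let $u\in C(\ov U)$ be convex with $0\le u\le1$. Suppose that $H\in C^2(U)\cap C(\ov U)$ and $\kappa,R>0$ satisfy
$$D^2H\ge\kappa I,\qquad\det D^2u\le\max\{R,\det D^2H\},\qquad H\le u/4\ \mbox{ on }\p U.$$
Then all subgradients of $u$ in $U\cap\{u<H\}$ are bounded by $2(R\kappa^{1-n})^{1/2}$.
\end{lem}

\begin{proof}
Let $\ell$ be a supporting affine function at $X\in U$ with $\kappa^{n-1}|\nabla\ell|^2\ge4R$. In $O=U\cap\{\ell>-1\}$ consider
$$W=\ell/2+\ell^2/8+H.$$
Then $\det D^2W\ge\max\{R,\det D^2H\}$. By convexity $H\le1/4$, so $W<0\le u$ where $\ell=-1$. On the rest of $\p O$ we have $-1\le\ell\le u\le1$, hence $W\le\frac58u+\frac14u$. Therefore $W\le u$ in $O$. Since $\ell(X)=u(X)\ge0$, this gives $H(X)\le u(X)$.
\end{proof}

{\bf The class $\mathcal D_R$.} Let $U\subset B_R\cap\{t>0\}$ be open and convex, with $0\in\p U$. A convex function $u\in C(\ov U)$ belongs to $\mathcal D_R$ if it satisfies \eqref{tan} in $U$ and
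$$\det D^2u\le R\quad\mbox{in }U,\qquad|x|^2+t\le Ru\quad\mbox{on }\p U.$$
By H1 we have $t\le|X|^2/(2\rho)$ on $\p\Om$. So H1--H4 imply $u\in\mathcal D_R$ with $R$ universal. Since $u/t$ is nondecreasing on rays from the origin, its infimum is $0$ in every section.

\begin{lem}\label{height}
If $u\in\mathcal D_R$, then, with constants depending on $n$ and $R$,
$$u\ge c|x|^2-Ct,\qquad\mbox{and}\qquad d(h)\ge c\,h^{\frac n{n+1}}\quad\mbox{for }h\le c.$$
\end{lem}

\begin{proof}
The first bound follows by comparison with $|x|^2/R+C(t^2-Rt)$. Let $L=\max\{1,d(h)/h\}$. In $S_h$ we have $t\le Lh$ and $|x|^2\le CLh$. Hence, for small $c$,
$$W=\frac cL\Big(|x|^2+t+\frac{t^2}{Lh}\Big)\le u\quad\mbox{on }\p S_h.$$
By \eqref{tan}, this inequality cannot hold in all of $S_h$. Thus $\det D^2W=(2c)^nL^{-n-1}h^{-1}$ is less than $R$, which gives the second bound.
\end{proof}

{\bf Normalized coordinates.} Let $S\subset\{t\ge0\}$ be a bounded convex set with nonempty interior, $0\in\ov S$, and $d=\sup_St$. The center $(x^*,t^*)$ of its John ellipsoid satisfies $t^*\ge d/(n+1)$. Put $\tau=x^*/t^*$. There is a symmetric matrix $E>0$ such that, in the coordinates $\tilde X$ defined by
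\begin{equation}\label{coord}
x-t\tau=d\,E\tilde x,\qquad t=d\,\tilde t,
\end{equation}
the set $S$ lies in $B_{C(n)}$ and contains a ball of radius $c(n)$. To see this, map the ellipsoid to a unit ball by a linear map that preserves $\{t>0\}$. Then compose with a bounded shear along $\{t=0\}$, a bounded dilation of $t$, and a rotation of $x$.

For $S=S_h$ we write $X_h$ for the center, $\tau_h$ and $E_h$ for $\tau$ and $E$, and $\tilde S$ for the interior of $S_h$ in the new coordinates. We set
$$\tilde u(\tilde X)=\frac{u(X)}h,\qquad\sigma(h)=\|E_h\|,\qquad\beta(h)=\frac{h^{1/2}}{d(h)},\qquad\lambda(h)=\frac h{d(h)}.$$
The number $\sigma(h)$ measures the angular size of $S_h$.

\begin{prop}\label{resc}
Assume H1--H5, and let $h\le h_0$. Then:

a) $\tilde u\in\mathcal D_R$ in $\tilde S$, with $R$ universal;

b) $\beta(h)^n\le C\sigma(h)^{n-1}\,\omega\big(Cd(h)^{1/2}\big)^{1/2}$;

c) $\lambda(\theta h)\le C\theta^{1/(n+1)}\lambda(h)$ and $d(\theta h)\le(1-c)\,d(h)$ for all $\theta\le c$.
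\end{prop}

\begin{proof}
Write $d=d(h)$. By Lemma \ref{height}, the ratio $h/d$ is as small as we wish if $h_0$ is small, and $S_h\subset B_{Cd^{1/2}}$. In particular $|\tau_h|\le Cd^{-1/2}$, so that
\begin{equation}\label{slide}
|t\tau_h|\le C(h/d)^{1/2}u^{1/2},\qquad|x-t\tau_h|\le Cu^{1/2}\qquad\mbox{on }\p\Om\cap\ov{S_h}.
\end{equation}
Let $e$ be a unit eigenvector of $E_h$, with eigenvalue $\nu$. By H1 and H3, $S_h$ contains a point of $\p\Om$ with $x=ch^{1/2}e$. At this point \eqref{slide} gives
$$\tfrac12ch^{1/2}\le e\cdot(x-t\tau_h)\le Cd\nu.$$
Thus $dE_h\ge ch^{1/2}I$. Using \eqref{slide} again, together with $t\le Cu$, we find
$$|\tilde x|^2+\tilde t\le C\tilde u$$
on the part of $\p\tilde S$ that comes from $\p\Om$. The same inequality holds on the remaining part, where $\tilde u=1$.

Let $\tilde f=\det D^2\tilde u=\beta(h)^{-2n}(\det E_h)^2f$ and $M=\|\tilde f\|_{L^\infty(\tilde S)}$. Let $S'$ be the dilation of $\tilde S$ about its center for which $|\tilde S\setminus S'|=\rho|\tilde S|/2$. By H5,
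$$\int_{S'}\tilde f\ge\rho M|\tilde S|-M|\tilde S\setminus S'|\ge cM.$$
The integral is bounded, because $|\nabla\tilde u|\le C$ in $S'$. Hence $M\le C$, which proves a).

We also have $M\ge c$. Otherwise $c(|\tilde X|^2+\tilde t)$ would be a lower barrier for $\tilde u$, contrary to \eqref{tan}. This gives b).

The first part of c) is Lemma \ref{height} applied to $\tilde u$. For the second part, F1 gives $\tilde u\ge\tilde t/R-C(1-\tilde t)^{1/n}$. Hence $\tilde u\ge c$ where $\tilde t\ge1-c$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s4}

For $\kappa,\lambda>0$ we introduce the set of slopes
$$K(\kappa,\lambda):=\{x/t:\ X\in\Om,\ \ u(X)+\kappa<\lambda t\}\subset\R^m,$$
which increases with $\lambda$. The next lemma says that at the scale $h$ this set has size about $\sigma(h)$, and that it loses a layer of comparable thickness at the next scale.

\begin{lem}\label{slopes}
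There is a universal $\delta\le1/2$ such that, for $h\le h_0$ and $\kappa>0$:

a) $K(\kappa,\lambda(h))$ lies in the ball with center $\tau_h$ and radius $C\sigma(h)+C(h/\kappa)^{1/2}\beta(h)$;

b) $K(\kappa,\frac\delta2\lambda(h))+cE_hB_1'\subset K(\kappa,\lambda(h))$.
\end{lem}

\begin{proof}
If $u(X)\ge h$, then $hX/u(X)\in\ov{S_h}$, so $u(X)\ge\lambda(h)t$. Therefore $\{u<\lambda(h)t\}\subset S_h$, and in normalized coordinates this set is $\{\tilde u<\tilde t\}$.

a) Let $L=d(h)\sigma(h)+h\kappa^{-1/2}$. We claim that
$$h|x-t\tau_h|\le CL(u+\kappa)\quad\mbox{on }\p S_h.$$
Where $u=h$, this follows from $|x-t\tau_h|\le Cd(h)\sigma(h)$. On $\p\Om$ it follows from \eqref{slide} and $(\kappa u)^{1/2}\le u+\kappa$. By Proposition \ref{resc} a) and comparison,
$$\tilde u+\frac\kappa h\ge c\,\frac{|x-t\tau_h|}L+c|\tilde x|^2+C(\tilde t^2-\tilde t)\quad\mbox{in }\tilde S.$$
Where the left side is less than $\tilde t$, we obtain $|x/t-\tau_h|\le CL/d(h)$. This is a).

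b) Choose $\delta$ so that $H=\delta(|\tilde X|^2+\tilde t)\le\tilde u/4$ on $\p\tilde S$. The set $\Sigma=\{\tilde u+\kappa/h<\delta\tilde t\}$ is compactly contained in $\tilde S$, and $|\nabla\tilde u|\le C_*$ in $\Sigma$ by Lemma \ref{grad}. Suppose that $\tilde u+\kappa/h<\delta\tilde t/2$ at $(\tilde x,\tilde t)$. Then $(\tilde x+\tilde t\xi,\tilde t)\in\Sigma$ whenever $|\xi|\le\delta/(2C_*)$. This displacement changes $x/t$ by $E_h\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{resc} c), we can fix a universal $\theta$ such that
$$\lambda(\theta h)\le\tfrac\delta2\lambda(h),\qquad d(\theta h)\le(1-c)d(h)\qquad\mbox{for }h\le h_0.$$
Let $h_k=\theta^kh_0$, $\sigma_k=\sigma(h_k)$ and $\eps_k=\omega(Cd(h_k)^{1/2})^{1/2}$. Since $d(h_k)$ decays geometrically, \eqref{dini} gives $\sum\eps_k<\infty$.

Fix $k$ and $N$, and set $\kappa=h_{k+N+2}$ and $K_j=K(\kappa,\lambda(h_j))$. The set $K_{k+N+1}$ is not empty. Indeed, at a point of $S_\kappa\cap\Om$ with $t>d(\kappa)/2$,
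$$u+\kappa<4\lambda(\kappa)\,t\le\lambda(h_{k+N+1})\,t.$$
By Lemma \ref{slopes} b) we have $K_{j+1}+cE_{h_j}B_1'\subset K_j$. So $K_k$ contains a translate of the Minkowski sum $\sum_{j=k}^{k+N}cE_{h_j}B_1'$. The sum of the widths of a set in the $m$ coordinate directions is additive under Minkowski sums, and for $E_{h_j}B_1'$ it is at least $\sigma_j$. Hence Lemma \ref{slopes} a) gives
$$\sum_{j=k}^{k+N}\sigma_j\le C\sigma_k+C(N)\beta(h_k).$$
By Proposition \ref{resc} b), $\beta(h_k)\le C\sigma_k^{1-1/n}\eps_k^{1/n}$. Young's inequality then yields
\begin{equation}\label{key}
\sum_{j=k}^{k+N}\sigma_j\le C_1\sigma_k+C(N)\eps_k,\qquad\mbox{with $C_1$ independent of $N$.}
\end{equation}

Fix $N\ge4C_1$ and let $1\le q\le2^{1/N}$. We multiply \eqref{key} by $q^k$ and sum over $0\le k\le l$:
$$2C_1\sum_{j=N}^lq^j\sigma_j\le C_1\sum_{k=0}^lq^k\sigma_k+C\sum_{k=0}^lq^k\eps_k.$$
For $k<N$ we have $\sigma_k\le C/d(h_k)\le C$. Therefore
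\begin{equation}\label{sum}
\sum_kq^k\sigma_k\le C+C\sum_kq^k\eps_k.
\end{equation}
Taking $q=1$ we find $\sum\sigma_k<\infty$.

By convexity $d(\theta h)\ge\theta d(h)$. So the point $X_{h_{k+1}}\in S_{h_k}$ has height at least $cd(h_k)$, and \eqref{coord} gives $|\tau_{h_{k+1}}-\tau_{h_k}|\le C\sigma_k$. Thus $\tau_{h_k}$ converges to some $\tau$, and the theorem holds with
$$\eta(h)=C\sum_{j\ge k}\sigma_j\qquad\mbox{for }h_{k+1}<h\le h_k.$$
If $\omega(r)\le r^\alpha/\rho$, then $\eps_k$ decays geometrically, and we use \eqref{sum} with some $q>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here the constants may also depend on $|\tau|$. Let $y(X)=x-t\tau$. Since $t\le C|X|^2$ on $\p\Om$, we have
$$|u-Q(y)|\le\eps(|X|)\,Q(y)\quad\mbox{on $\p\Om$ near $0$},$$
where $\eps$ is nondecreasing and $\eps(0+)=0$. Under the additional hypotheses we can take $\eps(r)=Cr^{\min\{\alpha,1\}}$. The width $w(h)=\sup_{S_h}|y|$ satisfies
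\begin{equation}\label{width}
ch^{1/2}\le w(h)\le\eta(h)d(h).
\end{equation}
Fix $X_0\in\Om$ with $r=|X_0|$ small, and let $y_0=y(X_0)$.

\smallskip

{\it Upper bound.} Take $h=r^2$. By \eqref{width}, the height of $X_h$ is at least $cd(h)\ge cr/\eta(h)$. Write $X_0=(1-s)Z+sX_h$ with $Z\in\p\Om$. Then $s\le Cr/d(h)\le C\eta(h)$. Hence $|y(Z)-y_0|\le C\eta(h)r$ and $|Z|\le Cr$. By convexity,
$$u(X_0)\le u(Z)+sh\le Q(y_0)+C\big(\eta(r^2)+\eps(Cr)\big)r^2.$$

{\it Lower bound.} Let $\ell=\nabla Q(y_0)\cdot y-Q(y_0)$. Then $\ell\le Q(y)$, and $\ell\le C_2r|y|$ for a large constant $C_2$. Now let $h=h_k$, where $k$ is the largest index such that $h_k\ge C_2r\,w(h_k)$. This index exists by \eqref{width}, and $h\le Cr\,w(h)$ by maximality. It follows that
$$\ell\le h\ \mbox{ in }S_h,\qquad Q(y_0)\le h\le Cr,\qquad\lambda(h)\le Cr\,\eta(h).$$
Set $s=\eta(Cr)^{1/n}+\eps(Cr^{1/2})$. Then $(1-s)\ell\le u$ on $\p S_h$. By Proposition \ref{resc} a) and comparison,
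$$u\ge(1-s)^2\ell+c\,s\,h|\tilde x|^2+Cs^{-m}h(\tilde t^2-\tilde t)\quad\mbox{in }S_h.$$
If $X_0\in S_h$, we conclude that
$$u(X_0)\ge(1-s)^2Q(y_0)-Cs^{-m}\lambda(h)\,r\ge Q(y_0)-Csr^2.$$
If $X_0\notin S_h$, then $u(X_0)\ge h\ge Q(y_0)$. The two bounds prove both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T01}]
We only need to localize. Suppose that $u(Y)=0$ for some $Y\ne0$. Then $Y\in\Om$, and $S_h$ contains the convex hull of $Y$ and $\p\Om\cap B_{ch^{1/2}}$. For small $h$, this hull meets a fixed ball $\mathcal B$ in a set of volume at least $ch^{m/2}$. We may take $\mathcal B$ compactly contained in $\Om$ and so close to the origin that $\det D^2u$ is bounded below in $\mathcal B$. This contradicts F2 as $h\to0$.

Hence the sections shrink to the origin. The interior of a small section satisfies H1--H5 for some $\rho$, with $\omega(r)\le\Lambda r^\alpha$, and Theorem \ref{T2} applies there.
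\end{proof}

\section{Proof of Theorem \ref{T02}}\label{s5}

After a linear change of $x$ we may assume that $Q=|x|^2/2$. Hypotheses H1--H3 hold for some $\rho$. In this section the constants may depend on $u$. Fix $\gamma\in(0,1/2)$ with $\alpha(1-\gamma)\ge(3m+2)\gamma$.

We use the following consequence of the comparison principle. Let $T\le R$ and $\delta>0$, and let $\mathcal C=\Om\cap\{|x|<R,\ t<T\}$. If $W$ is convex and $W\le u$ on $\p\mathcal C$, then
\begin{equation}\label{cyl}
u\ge W-\delta R^2-CR^\alpha\delta^{-m}T\,t\quad\mbox{in }\mathcal C.
\end{equation}
Indeed, $W+\delta(|x|^2-R^2)+CR^\alpha\delta^{-m}(t^2-Tt)$ is a lower barrier.

\medskip

{\it Step 1.} We show that
\begin{equation}\label{cone}
|x|\le C(t+u^{1/2})\quad\mbox{in }\Om.
\end{equation}
Choose $C_0$ so that $|x|\le C_0$ in $\Om$, and $u\ge r|x|-C_0r^2/2$ on $\p\Om$ for all $r>0$. The inequality
\begin{equation}\label{ind}
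u\ge r|x|-C_0r^2-Mrt\quad\mbox{in }\Om
\end{equation}
holds for $r=M=1$. Suppose that it holds for some $r\le1\le M$. Let
$$T=\frac{r^{1-\gamma}}M,\qquad R=(1+2C_0)r^{1-\gamma},\qquad W=\frac r2|x|-\frac{C_0}8r^2-\frac M2rt-C_0r^2\frac tT.$$
Then $W\le u$ on $\p\Om$. By \eqref{ind}, $W\le u/2$ where $t\ge T$, and $W\le u$ where $t\le T$ and $|x|\ge R$. We apply \eqref{cyl} with $\delta R^2=C_0r^2/8$, that is, $\delta=cr^{2\gamma}$. This gives \eqref{ind} for $r/2$, with $M$ replaced by
$$M+2C_0Mr^\gamma+Cr^{\alpha(1-\gamma)-(2m+1)\gamma}\le M(1+Cr^\gamma).$$
Hence \eqref{ind} holds for all $r=2^{-k}$ with a single $M$, and \eqref{cone} follows.

As a consequence, $d(h)>h^{1/2}$ for small $h$. Otherwise $S_h\subset B_{Ch^{1/2}}$, and $c(|X|^2+h^{1/2}t)$ would be a lower barrier in $S_h$.

\medskip

{\it Step 2.} For $0\le t\le\rho$ let
$$v(p,t)=\max\{p\cdot x-u(x,t):\ (x,t)\in\ov\Om\}.$$
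This function is convex in $p$ and concave in $t$, and $v(0,t)\le0$. Fix a unit vector $e$. For small $r$ put
$$T=r^{1-\gamma},\qquad g(r)=\frac{v(re,T)}{rT}.$$
We show that $g(r)$ has a finite limit $\psi(e)$ as $r\to0$.

Let $\lambda=\max\{rg(r),-T\}$. On $\p\Om$ we have $-\lambda t\le CTu$. So by \eqref{data} there is $\eps=\eps(r)\ge0$, tending to $0$ with $r$, such that
$$W=re\cdot x-(\tfrac12+\eps)r^2-\lambda t\le u\quad\mbox{on }\p\Om.$$
By the definition of $g$, we also have $W\le u$ on $\{t=T\}$. By \eqref{cone}, $W\le u$ where $t\le T$ and $|x|\ge R:=CT$, if $C$ is large. Now \eqref{cyl} with $\delta=r^{3\gamma}$ gives
\begin{equation}\label{vup}
v(re,t)\le\big(\tfrac12+o(1)\big)r^2+(\lambda+Cr^{1+\gamma})\,t\qquad\mbox{for }0\le t\le T.
\end{equation}
By Step 1, $S_{r^2}$ contains a point $(x,r)$ with $|x|\le Cr$. Thus $v(re,r)\ge-Cr^2$, and \eqref{vup} gives $\lambda\ge-Cr$. For small $r$ this means that $\lambda=rg(r)$ and $g(r)\ge-C$.

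Let $r/2\le r_1\le r$ and $T_1=r_1^{1-\gamma}$. By convexity in $p$ and \eqref{vup},
$$g(r_1)\le\frac{v(re,T_1)}{rT_1}\le g(r)+Cr^\gamma.$$
By iteration $g(r_1)\le g(r)+Cr^\gamma$ for all $r_1\le r$. Hence the limit exists.

\medskip

{\it Step 3.} The point of $\p\Om$ near $0$ with $x=re$ has height $t_0\le Cr^2$, and $v(re,t_0)\ge(\frac12-o(1))r^2$. By concavity on $[t_0,T]$, for each fixed $t>0$,
$$v(re,rt)\ge\big(\tfrac12+t\psi(e)-o(1)\big)r^2.$$
The opposite inequality follows from \eqref{vup}. Extend $\psi$ to be homogeneous of degree one. Then, for each $t>0$,
$$r^{-2}v(rp,rt)\to\tfrac12|p|^2+t\psi(p).$$
This holds for $p\ne0$, and hence locally uniformly in $p$ by convexity. The limit is convex for every $t$. So $\psi$ is convex, and it is the support function of a compact convex set $K$. Taking Legendre transforms, we obtain
$$r^{-2}u(rX)\to\tfrac12\dist(x,tK)^2$$
pointwise, and hence locally uniformly, in $\{t>0\}$.

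It remains to consider points $X_r=(x_r,t_r)\in r^{-1}\ov\Om$ that tend to some $(x_0,0)$. If $x_0\neq0$, then \eqref{vup}, used with $rx_0$ in place of $re$, gives $\liminf r^{-2}u(rX_r)\ge|x_0|^2/2$. For $x_0=0$ this is obvious. The opposite inequality follows from \eqref{data} and convexity on the vertical segment from $r^{-1}\p\Om$ to $(x_r,1)$. This proves the expansion. Section \ref{s9} shows that every $K$ occurs. \qed

\section{Compactness and the class $\mathcal K$}\label{s6}

In Sections \ref{s6}--\ref{s8} we fix $\alpha>-2$, and universal constants depend only on $n$ and $\alpha$. The letter $\eps$ denotes small universal exponents.

Consider the convex functions $u\in C(\ov{\R^n_+})$ such that
\begin{equation}\label{halfB}
\det D^2u=t^\alpha,\qquad u(x,0)=\tfrac12\,x\cdot B^{-1}x,
\end{equation}
for some symmetric matrix $B>0$. We denote by $\mathcal K_0$ the set of their partial Legendre transforms
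$$v(p,t)=\sup_x\,\big(p\cdot x-u(x,t)\big).$$
The symbol $D^2v$ always means the Hessian in the variables $p$.

\begin{lem}\label{smooth}
Every solution of \eqref{halfB} is smooth and strictly convex in $\R^n_+$. The function $v$ is continuous in $\ov{\R^n_+}$ and smooth in $\R^n_+$, and
\begin{equation}\label{veq}
D^2v>0,\qquad v_{tt}+t^\alpha\det D^2v=0,\qquad v(p,0)=\tfrac12\,p\cdot Bp.
\end{equation}
\end{lem}

\begin{proof}
The recession function of $u$ is infinite in all horizontal directions. So $u$ is superlinear in each slab $\{0\le t\le T\}$, and $v$ is finite and continuous.

Let $\ell$ support $u$ at an interior point, and suppose that $Z=\{u=\ell\}$ is not a point. The set $Z$ contains no line, and it has at most one point on $\{t=0\}$. By F3 it has no extreme point in $\{t>0\}$. Hence it contains a ray $\{(x_0+t\tau,t):t\ge0\}$. Then $u-\ell$ is nonincreasing in the direction $(\tau,1)$, so
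$$0\le u-\ell\le C|x-x_0-t\tau|^2.$$
This contradicts F2 in the sets $\{|x-x_0-t\tau|^2<h,\ 1<t<2\}$ as $h\to0$.

Thus $u$ is strictly convex and smooth. At $p=\nabla_xu$ we have $D^2v=(D_x^2u)^{-1}$ and $v_{tt}=-\det D^2u/\det D_x^2u$. This gives \eqref{veq}.
\end{proof}

\begin{rem}\label{none}
The proof works for every $\alpha\in\R$. Since $\int_{B_1'}\det D^2v\,dp$ has a positive limit as $t\to0$, the bounded function $\phi(t)=\int_{B_1'}v\,dp$ satisfies $\phi''\le-ct^\alpha$ near $0$. This is impossible if $\alpha\le-2$.
\end{rem}

To each solution of \eqref{veq} we associate
$$J=\det D^2v,\qquad a=t^{2+\alpha}J\,(D^2v)^{-1},\qquad\Phi=v-tv_t-v(\cdot,0).$$
Geometrically, $\Phi$ is the height of the largest section of $u$, centered at the corresponding point, that lies in $\R^n_+$. By concavity $\Phi\to0$ as $t\to0$. We also have
\begin{equation}\label{Phi}
\Phi_t=t^{1+\alpha}J,\qquad\p_t\,\frac{v-v(\cdot,0)}t=-\frac\Phi{t^2}.
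\end{equation}

{\bf Normalized solutions.} The class $\mathcal K_0$ is invariant under the transformations
\begin{equation}\label{transf}
\tilde v(p,t)=h^{-1}v(p_0+Mp,Tt)-\ell_0(p)-t\ell_1(p),\qquad(\det M)^2=h^{m-1}T^{2+\alpha}.
\end{equation}
Here $\ell_0,\ell_1$ are affine, and $\ell_0$ is chosen so that $\tilde v(\cdot,0)$ is a quadratic form. At corresponding points,
$$\tilde\Phi=h^{-1}\Phi,\qquad\tilde a=M^{-1}aM^{-T}.$$
We call $v$ {\it normalized} if $D^2v=I$ and $\nabla_{p,t}v=0$ at $(0,1)$. The {\it normalization of $v$ at $(p_0,T)$} is given by \eqref{transf} with
$$h=T^{2+\alpha}J(p_0,T),\qquad M=a(p_0,T)^{1/2},$$
and a suitable $\ell_1$.

\begin{lem}\label{geom}
Let $v\in\mathcal K_0$ be normalized. Then
$$c\le\Phi(0,1)\le C,\qquad\{u\le1\}\subset B_C,\qquad B\le CI.$$
In the $c$-neighborhood of $(0,1)$ we have $\frac12I\le D^2v\le2I$ and $|D_{p,t}^kv|\le C(k)$ for all $k\ge0$.
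\end{lem}

\begin{proof}
The function $u$ has a strict minimum at $e_n=(0,1)$, where $u=-\Phi(0,1)$ and $D_x^2u=I$. The set $S=\{u<0\}$ is bounded, $0\in\p S$, and $u=0$ on $\p S$. We use the coordinates \eqref{coord} for $S$ and set $\tilde u=ku$, where
$$k^nd^{2n+\alpha}(\det E)^2=1.$$
Then $\det D^2\tilde u=\tilde t^\alpha$. By F2, $\min\tilde u\le-c$.

Let $\eps<1$ satisfy $n\eps\le2+\alpha$. For large $L$, the function $\tilde t^\eps(|\tilde x|^2-L)$ (compare \cite{C}) is convex and negative in the normalized set. Its Hessian determinant is at least $\tilde t^{n\eps-2}\ge\tilde t^\alpha$. Hence $\tilde u\ge-L\tilde t^\eps$.

It follows that the section $\{\tilde u<\frac12\min\tilde u\}$ lies in $\{\tilde t\ge c\}$. It contains a ball of radius $c$, so F3 applies to it with universal constants. At the minimum point we have
$$\tilde t=1/d,\qquad\tilde x=-(dE)^{-1}\tau,\qquad D_{\tilde x}^2\tilde u=kd^2E^2.$$
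Thus $d\sim1$ and $kE^2\sim I$. The relation defining $k$ then gives $k\sim1$, so $E\sim I$ and $|\tau|\le C$.

Consequently the estimates for $\tilde u$ hold for $u$ itself, and they give the estimates for $v$ near $(0,1)$. Since $S\subset B_C$ and $u(e_n)\le-c$, convexity gives $\{u\le1\}\subset B_C$. Finally, $v(p,0)\le v(p,1)-v_t(p,1)\le C$ for $|p|\le c$.
\end{proof}

By normalizing at an arbitrary point, we obtain for all $v\in\mathcal K_0$
\begin{equation}\label{inv}
c\,\Phi\le t\Phi_t\le C\Phi,\qquad-CD^2v\le t\,\p_tD^2v\le CD^2v.
\end{equation}
The main estimate of this section is the decay of $a$.

\begin{prop}\label{decay}
If $v\in\mathcal K_0$, then $a(p,t)\le C(t/T)^\eps a(p,T)$ for all $p$ and all $t\le T$.
\end{prop}

\begin{proof}
It suffices to show that, if $v$ is normalized, then
\begin{equation}\label{halve}
a(0,t_*)\le\tfrac12I\quad\mbox{for some }t_*\in[c,1/2].
\end{equation}
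Indeed, we can then iterate \eqref{halve} and use \eqref{inv} between consecutive scales.

Let $b$ be the least eigenvalue of $B$, and assume that $Be_1=be_1$. Since $B\le CI$,
\begin{equation}\label{bdry}
u(x,0)\ge c|x|^2+\frac{x_1^2}{4b}\ge c|x|^2+|x_1|-b.
\end{equation}

We first construct a barrier. Let $0<\nu\le1/4$ satisfy $2\nu<2+\alpha$. In polar coordinates $(x_1,t)=(r\cos\vartheta,r\sin\vartheta)$, put
$$H_0=r^{1+\nu}g(\vartheta),\qquad g=1-\tfrac12\sin^{2\nu}\vartheta.$$
Then $g''\ge\frac\nu2\sin^{2\nu-2}\vartheta$ and $(g')^2\le\nu^2\sin^{2\nu-2}\vartheta$. So $H_0$ is convex for $t>0$, and
$$\det D^2_{x_1,t}H_0=\nu r^{2\nu-2}\big[(1+\nu)g\big(g''+(1+\nu)g\big)-\nu(g')^2\big]\ge c\,t^{2\nu-2}.$$
Let
$$H=\delta\,(|X|^2+H_0+t)-b,$$
with $\delta$ small and universal. By \eqref{bdry} and Lemma \ref{geom}, we have $H\le u/4$ on $\p\{u<1\}$, and $H+b\le1/4$ in $\{u\le1\}$. Since $2\nu-2<\alpha$, we also have $t^\alpha\le\max\{R,\det D^2H\}$ in $\{u\le 1,\ t>0\}$, with $R$ universal.

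In particular $H+C'(t^2-Ct)$ is a lower barrier in $\{u<1\}$ when $C'$ is large. Hence $u\ge-b-Ct$, that is,
\begin{equation}\label{lip}
v(0,t)\le b+Ct.
\end{equation}
Let $\theta$ be a small universal constant, to be fixed in the first of two cases.

\smallskip

{\it Case 1: $b\le\delta\theta/2$.} By \eqref{Phi} and \eqref{lip}, $\int_\theta^1\Phi(0,t)\,t^{-2}dt\le C$. So there is $t_*\in[\theta,1/2]$ with
$$\Phi(0,t_*)\le Ct_*/|\log\theta|.$$
The tangent plane of $u$ at $X_*=(\nabla_pv(0,t_*),t_*)$ is
$$\ell=-v_t(0,t_*)\,t-\Phi(0,t_*).$$
It is negative in the half-space, because $v_t(0,t_*)\ge v_t(0,1)=0$. Thus $\hat u=u-\ell\ge\max\{u,0\}$, and Lemma \ref{grad} applies to $\hat u$ and $H$ in $U=\{\hat u<1,\ t>0\}$.

The convex set $\Sigma=\{\hat u<\delta t-b\}$ contains $X_*$, and its closure does not meet $\p U$. So $\Sigma\subset U\cap\{\hat u<H\}$, and $|\nabla\hat u|\le C$ in $\Sigma$. We apply F4 to $\hat u-\delta t+b$ in $\Sigma$. Since $\delta t_*-b\ge\delta t_*/2$, we obtain $t_*D_x^2u(X_*)\le CI$. By \eqref{Phi} and \eqref{inv},
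$$a(0,t_*)\le C\,\Phi(0,t_*)\,D_x^2u(X_*)\le\frac C{|\log\theta|}\,I.$$
The constant does not depend on $\theta$, and we fix $\theta$ so that \eqref{halve} holds.

\smallskip

{\it Case 2: $b>\delta\theta/2$.} By Lemma \ref{geom}, \eqref{inv} and \eqref{Phi},
$$\Phi+|v-v(\cdot,0)|\le Ct^\eps\quad\mbox{in }B_c'\times(0,1].$$
Suppose that $a(0,t)$ has an eigenvalue larger than $1/2$, and let $p$ be a corresponding eigenvector with $|p|=c/2$. Lemma \ref{geom}, applied to the normalization at $(0,t)$, gives
$$v(p,t)+v(-p,t)-2v(0,t)\le C\Phi(0,t).$$
Hence $b|p|^2\le p\cdot Bp\le Ct^\eps$. This is false if $t=t_*$ is a small universal constant.
\end{proof}

\begin{lem}[Compactness]\label{comp}
Let $v\in\mathcal K_0$ be normalized, and let $R\ge1$. In $B_R'\times(0,R]$ we have
\begin{equation}\label{unif}
C_R^{-1}t^CI\le a\le C_R\,t^\eps I,\qquad\Phi+|v-v(\cdot,0)|\le C_R\,t^\eps.
\end{equation}
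On compact subsets of $\R^n_+$, the matrix $(D^2v)^{-1}$ and all derivatives of $v$ are bounded independently of $v$.
\end{lem}

\begin{proof}
By Proposition \ref{decay}, $a(0,T)\ge cT^\eps I$ for $T\ge1$. So we can choose $T=T(R)\ge R$ such that $B_R'\subset a(0,T)^{1/2}B_c'$. Lemma \ref{geom}, applied at $(0,T)$, shows that $D^2v(p,T)$ is comparable to $D^2v(0,T)$ for $p\in B_R'$. Then \eqref{inv} gives
$$C_R^{-1}t^CI\le D^2v\le C_R\,t^{-C}I\quad\mbox{in }B_R'\times(0,R].$$
Now \eqref{unif} follows from Proposition \ref{decay}, \eqref{inv} and \eqref{Phi}. The normalizations at the points of a compact set have bounded parameters, so Lemma \ref{geom} bounds the higher derivatives.
\end{proof}

{\bf The class $\mathcal K$.} Let $\mathcal K$ be the set of solutions of \eqref{veq} that are limits of elements of $\mathcal K_0$, locally uniformly in $\ov{\R^n_+}$ and smoothly in $\R^n_+$. The matrix $B\ge0$ may now be singular.

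The class $\mathcal K$ is invariant under \eqref{transf}. Its normalized elements are limits of normalized elements of $\mathcal K_0$. They therefore form a compact set, and all the estimates for $v$ in this section hold in $\mathcal K$.

\section{Hopf type estimates}\label{s7}

For $v\in\mathcal K$ and $e\in\R^m\setminus\{0\}$ we define
$$\mu_e:=\frac1{e\cdot(D^2v)^{-1}e}=\max\{\mu:\ D^2v\ge\mu\,e\otimes e\},\qquad\mu_i:=\mu_{e_i}.$$
Below, $\p_i$ denotes the derivative in $p_i$.

\begin{lem}\label{mu}
The function $\mu=\mu_e$ satisfies
\begin{equation}\label{mueq}
t^2\p_{tt}\mu+a^{ij}\p_{ij}\mu+V^j\p_j\mu\le0,\qquad V^j:=-a^{ij}\p_i\log\mu,
\end{equation}
and $|V|\le C\|a\|^{1/2}$. If $\mu$ is constant, then $(D^2v)^{-1}e$ is constant.
\end{lem}

\begin{proof}
The map $(p,t)\mapsto(\nabla_pv,t)$ is a diffeomorphism onto an open set. There $u=p\cdot\nabla_pv-v$ solves $\det D^2u=t^\alpha$, and $\mu=1/u_{ee}$. Let $L=\operatorname{tr}\big((D^2u)^{-1}D_X^2\,\cdot\,\big)$. The coordinates $p_i=u_{x_i}$ and $t$ are annihilated by $L$, so the chain rule gives
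$$t^{2+\alpha}J\,L=t^2\p_{tt}+a^{ij}\p_{ij},$$
where the right side is written in the variables $(p,t)$.

Consider the symmetric matrix and the unit vector
$$N=(D^2u)^{-1/2}\,D^2u_e\,(D^2u)^{-1/2},\qquad\xi=u_{ee}^{-1/2}(D^2u)^{1/2}e.$$
Differentiating the equation twice, we get $Lu_{ee}=|N|^2$. Moreover,
$$\nabla u_{ee}\cdot(D^2u)^{-1}\nabla u_{ee}=u_{ee}|N\xi|^2,\qquad u_{eee}=u_{ee}\,\xi\cdot N\xi.$$
Since $|N|^2\ge2|N\xi|^2-(\xi\cdot N\xi)^2$, we obtain
$$L\mu=\frac{2|N\xi|^2-|N|^2}{u_{ee}^2}\le\frac{u_{eee}^2}{u_{ee}^4}=\big(e\cdot(D^2v)^{-1}\nabla_p\mu\big)^2\le\frac{\nabla_p\mu\cdot(D^2v)^{-1}\nabla_p\mu}\mu.$$
This is \eqref{mueq}. If $\mu$ is constant, then $N=0$, so $\nabla_xu_e=(D^2v)^{-1}e$ is constant.

Under \eqref{transf}, $\mu_e$ becomes a constant multiple of $\tilde\mu_{M^Te}$. So by Lemma \ref{geom}, $a^{ij}\p_i\log\mu\,\p_j\log\mu\le C$. This gives the bound for $V$.
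\end{proof}

Next, given numbers $b_i,k_i\ge0$ with $b_i+k_i>0$, we set
\begin{equation}\label{qF}
q(t)=\prod_{i=1}^m(b_i+k_it),\qquad F(t)=\int_0^tr^{1+\alpha}q(r)\,dr.
\end{equation}
Since $q$ has nonnegative coefficients,
\begin{equation}\label{Fpow}
2+\alpha\le tF'/F\le2+\alpha+m.
\end{equation}

\begin{lem}\label{Philem}
Let $v\in\mathcal K$ with $B=\diag(b_i)$, and let $s=s(t)$ be a positive multiple of $F$. In the variables $(p,s)$,
\begin{equation}\label{Phieq}
(ts')^2\,\p_{ss}\Phi+a^{ij}\p_{ij}\Phi=t^{2+\alpha}J\,\sum_{i=1}^mb_i\Big(\frac1{b_i+k_it}-\frac1{\mu_i}\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $D^2\Phi=D^2v-tD^2v_t-B$. Hence
$$\operatorname{tr}\big((D^2v)^{-1}D^2\Phi\big)=m-t\,\p_t\log J-\sum_i b_i/\mu_i.$$
Also $t\,\p_t\log q=m-\sum b_i/(b_i+k_it)$. Since $\Phi_s$ is a constant multiple of $J/q$,
$$t\,\p_t\log(J/q)=ts'\,\Phi_{ss}/\Phi_s.$$
We combine these three identities and multiply by $ts'\Phi_s=t^{2+\alpha}J$.
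\end{proof}

Thus $\Phi$ is a subsolution wherever $\mu_i\ge b_i+k_it$ for all $i$.

For normalized $v$, both operators above have the form
\begin{equation}\label{P}
P=s^2\p_{ss}+\hat a^{ij}\p_{ij}+V^j\p_j,\qquad cs^CI\le\hat a\le Cs^\eps I,\qquad|V|\le Cs^\eps,
\end{equation}
in $B_4'\times(0,2)$, with universal constants. This follows from \eqref{unif} and \eqref{Fpow}. In \eqref{mueq} we take $s=t$. In \eqref{Phieq} we take $s=F(t)/F(1)$ and divide by $(ts'/s)^2$.

\begin{lem}\label{hopf}
Let $P$ be as in \eqref{P}.

a) Suppose that $z\ge0$ and $Pz\le0$ in $B_4'\times(0,2)$, and that $z\ge\nu>0$ in the $\nu$-neighborhood of $(0,1)$. Then $z\ge c(\nu)s$ in $B_2'\times(0,1]$.

b) Suppose that $z\le1$ and $Pz\ge0$ in $B_2'\times(0,1]$, and that $z\to0$ uniformly as $s\to0$. Then $z\le Cs$ in $B_1'\times(0,1]$.
\end{lem}

\begin{proof}
a) For $p_0\in B_2'$ let
$$Z=s\big(\tfrac12+C_1s^\eps-|p-p_0|^2\big).$$
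If $C_1$ is large, then $PZ>0$. Choose $s_0<1$ with $C_1s_0^\eps\le1/2$. Then $Z\le0$ on the bottom and on the side of the cylinder $B_1'(p_0)\times(0,s_0)$. The operator is uniformly elliptic for $s\ge s_0/2$, so the weak Harnack inequality gives $z\ge c(\nu)$ in $B_3'\times[s_0,1]$. Hence $z\ge c(\nu)Z$ in the cylinder, and we evaluate at $p=p_0$.

b) We may assume that $\eps<1$ is irrational. Suppose that $z\le Cs^\beta$ in $B_r'\times(0,1]$, where $r>1$ and $\beta<1$ is an integer multiple of $\eps$. This holds for $\beta=0$, $r=2$. For $|p_0|\le(1+r)/2$ let
$$Z=s^\beta|p-p_0|^2+C_1\phi(s),\qquad\phi(s)=\begin{cases}s^{\beta+\eps}&\mbox{if }\beta+\eps<1,\\2s-s^{\beta+\eps}&\mbox{if }\beta+\eps>1.\end{cases}$$
Then $PZ\le(C-cC_1)s^{\beta+\eps}<0$ for large $C_1$. By the maximum principle $z\le CZ$ in $B_r'\times(0,1]$. Thus $z(p_0,s)\le C\phi(s)$. After a universal number of steps we reach $z\le Cs$.
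\end{proof}

\section{Proof of Theorem \ref{T03}}\label{s8}

The partial Legendre transform of a function listed in the theorem is
\begin{equation}\label{model}
v=\tfrac12\,p\cdot(I+tA)p+t\,\tau\cdot p-G(t).
\end{equation}
It solves \eqref{veq} with $B=I$, so these functions are convex solutions of \eqref{half}.

Conversely, let $v\in\mathcal K_0$ with $B=I$. It suffices to show that $D^2v=I+tA$ for a constant matrix $A\ge0$, since \eqref{veq} then gives \eqref{model}. We will use the inequalities
\begin{equation}\label{had}
D^2v\ge\frac1m\diag(\mu_i),\qquad J\ge\prod_i\mu_i.
\end{equation}
They hold because $(D^2v)^{-1}$ is a positive matrix with diagonal entries $1/\mu_i$. The second is Hadamard's inequality, and equality holds only if $D^2v$ is diagonal.

\medskip

{\it Step 1.} We show that $D^2v\ge B$ for every $v\in\mathcal K$.

Let $\Theta$ be the maximum of $\|B\|$ over the normalized elements of $\mathcal K$. By invariance, $B\le\Theta D^2v$ everywhere, for every $v\in\mathcal K$. Take a normalized $v$ and a unit vector $e$ with $Be=\Theta e$. Then $D^2v\ge e\otimes e$. So $\mu_e\ge1$, with equality at $(0,1)$. By Lemma \ref{mu} and the strong maximum principle, $(D^2v)^{-1}e\equiv e$. Hence $v_{ee}\equiv1$. Letting $t\to0$, we find $\Theta=e\cdot Be=1$.

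\medskip

{\it Step 2.} We show that every normalized $v\in\mathcal K$ satisfies
\begin{equation}\label{two}
c\,tI\le D^2v\le C(B+tI)\quad\mbox{in }B_1'\times(0,1].
\end{equation}

The lower bound follows from Lemma \ref{hopf} a), applied to $\mu_e$ for each unit vector $e$.

For the upper bound, rotate so that $B=\diag(b_i)$. By Step 1, $\mu_i-b_i\ge0$, and this function equals $1-b_i$ at $(0,1)$. Put $k_i=0$ if $b_i>1/2$, and $k_i=c$ otherwise. By Lemmas \ref{geom} and \ref{hopf} a),
$$\mu_i\ge b_i+k_it\quad\mbox{in }B_2'\times(0,1].$$
So $\Phi$ is a subsolution of \eqref{Phieq} there. Since $F(1)\ge c$, Lemma \ref{hopf} b) gives $\Phi\le CF$ in $B_1'\times(0,1]$. By \eqref{Phi}, \eqref{inv} and \eqref{Fpow}, this means that $J\le Cq$. On the other hand $D^2v\ge\frac1m\diag(b_i+k_it)$ by \eqref{had}. These two bounds imply $D^2v\le C\diag(b_i+k_it)$.

\medskip

From now on we fix $v\in\mathcal K_0$ with $B=I$, and the constants may depend on $v$. The normalization at $(0,T)$ maps the set
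$$\mathcal C_T:=a(0,T)^{1/2}B_1'\times(0,T]$$
onto $B_1'\times(0,1]$. By Proposition \ref{decay}, each point of $\R^n_+$ lies in $\mathcal C_T$ for all large $T$.

\medskip

{\it Step 3.} We find the matrix $A$.

Let $A_T=D^2v(0,T)/T$. By \eqref{two}, we have $ctA_T\le D^2v\le C(I+tA_T)$ in $\mathcal C_T$. Evaluating at $(0,1)$, we see that $A_T$ is bounded for $T\ge1$. Any subsequential limit $A_\infty$ satisfies
\begin{equation}\label{glob}
c\,tA_\infty\le D^2v\le C(I+tA_\infty)\quad\mbox{in }\R^n_+.
\end{equation}

For a unit vector $e$, let $k(e)=\inf_{\R^n_+}(\mu_e-1)/t$. By Step 1, $k(e)\ge0$. We claim that
\begin{equation}\label{lim}
\mu_e(0,T)/T\to k(e)\quad\mbox{as }T\to\infty.
\end{equation}
The function $z=\mu_e-1-k(e)t$ is a nonnegative supersolution of \eqref{mueq}. Suppose that $z(0,T)\ge\nu T$ along a sequence $T\to\infty$, with $\nu>0$. Normalize at $(0,T)$ and divide $z$ by $T$. Since $\mu_e(0,T)\le CT$, Lemma \ref{geom} shows that the resulting function has bounded gradient near $(0,1)$. So Lemma \ref{hopf} a) gives $z\ge c(\nu)t$ in $\mathcal C_T$, and hence in $\R^n_+$. This contradicts the definition of $k(e)$, and \eqref{lim} follows.

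By \eqref{glob} and \eqref{lim}, $k(e)>0$ for $e$ in the range of $A_\infty$. Hence the quadratic forms $T(D^2v(0,T))^{-1}$, restricted to this range, converge to a positive definite form. Choose an orthonormal basis such that $e_1,\dots,e_l$ span $\ker A_\infty$ and $e_{l+1},\dots,e_m$ diagonalize that form. Set
$$A=\diag(k_i),\qquad k_i=0\ \mbox{ for }i\le l,\qquad k_i=k(e_i)\ \mbox{ for }i>l.$$
Then
\begin{equation}\label{sharp}
\mu_i\ge1+k_it,\qquad\tfrac1m(I+tA)\le D^2v\le C(I+tA)\qquad\mbox{in }\R^n_+,
\end{equation}
and, as $T\to\infty$,
\begin{equation}\label{block}
T\sqrt{k_ik_j}\,\big[(D^2v(0,T))^{-1}\big]_{ij}\to\delta_{ij}\qquad\mbox{for }i,j>l.
\end{equation}

\medskip

{\it Step 4.} Define $q$ and $F$ by \eqref{qF} with $b_i=1$ and these $k_i$. By \eqref{had} and \eqref{sharp} we have $q\le J\le Cq$. So
$$\Theta:=\sup_{\R^n_+}\Phi/F$$
lies in $[1,\infty)$. We show that $\Phi(0,T)/F(T)\to\Theta$ as $T\to\infty$.

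By Lemma \ref{Philem}, the function $z=\Theta F-\Phi\ge0$ satisfies $(ts')^2z_{ss}+a^{ij}\p_{ij}z\le0$. This inequality keeps its form after normalization at $(0,T)$, with $s=F(Tt)/F(T)$. By \eqref{Fpow}, the operator is then of the type \eqref{P}. Moreover $z/F(T)$ has bounded gradient near $(0,1)$ in the new variables. If $z(0,T)\ge\nu F(T)$ along a sequence $T\to\infty$, then Lemma \ref{hopf} a) gives $z\ge c(\nu)F$ in $\mathcal C_T$, and hence in $\R^n_+$. This contradicts the definition of $\Theta$.

\medskip

{\it Step 5.} We show that $\Theta=1$ and conclude.

Apply \eqref{transf} with
$$p_0=0,\qquad h=T^{2+\alpha}q(T),\qquad M=h^{1/2}(I+TA)^{-1/2},$$
and choose $\ell_1$ so that $\nabla_{p,t}\tilde v(0,1)=0$. By \eqref{sharp}, $D^2\tilde v(0,1)$ is comparable to $I$. By compactness, $\tilde v$ converges to some $\bar v\in\mathcal K$ along a sequence $T\to\infty$. The limit satisfies $\bar B=\diag(\bar b_i)$ and $\bar\mu_i\ge\bar b_i+\bar k_it$, where
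$$(\bar b_i,\bar k_i)=(1,0)\ \mbox{ for }i\le l,\qquad(\bar b_i,\bar k_i)=(0,1)\ \mbox{ for }i>l.$$
Let $\bar q=t^{m-l}$ and $\bar F$ be the corresponding functions \eqref{qF}. Then $F(Tt)/h\to\bar F(t)$. So Step 4 gives $\bar\Phi\le\Theta\bar F$, with equality at $(0,1)$.

By Lemma \ref{Philem} and the strong maximum principle, $\bar\Phi\equiv\Theta\bar F$. Hence $\bar J=\Theta\bar q$, and the right side of \eqref{Phieq} vanishes. The latter means that $\bar\mu_i\equiv1$ for $i\le l$.

Consider $\Gamma=(D^2\bar v)^{-1}$. By Lemma \ref{mu}, its first $l$ columns are constant. For $i\le l<j$ we have $\Gamma_{ij}^2\le\Gamma_{ii}\Gamma_{jj}\le1/t$, so $\Gamma_{ij}=0$. Thus $\Gamma$ is block diagonal. The first block is at most $I$ by Step 1, and its diagonal entries equal $1$, so it is the identity. By \eqref{block}, the second block is the identity at $(0,1)$. Therefore $\Theta=\bar J(0,1)=1$.

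We have shown that $\Phi\le F$, that is,
$$\int_0^tr^{1+\alpha}\big(J(p,r)-q(r)\big)\,dr\le0\quad\mbox{for all }p,t.$$
Since $J\ge\prod\mu_i\ge q$, both of these inequalities are equalities. Hence $\mu_i=1+k_it$ and $D^2v$ is diagonal. So $D^2v=I+tA$. \qed

\section{Examples}\label{s9}

In this section $\Om=B_1\cap\{t>0\}$ and $Q=|x|^2/2$. We first show that \eqref{dini} is optimal.

\begin{prop}
Let $\omega$ be positive, bounded, continuous and nondecreasing on $(0,\infty)$. Assume that $\omega(2r)\le C\omega(r)$ and $\int_0^1\sqrt{\omega(r)}\,dr/r=\infty$. Then there is a function $u$ that satisfies H1--H3, H5 and
$$u(x,0)=\tfrac12|x|^2,\qquad\det D^2u=g\,\omega(t),\qquad\tfrac12\le g\le2,\qquad\lim_{X\to0}g(X)=1,$$
and is not $C^2$ at the origin.
\end{prop}

\begin{proof}
It suffices to treat $n=2$, since we can add $\frac12(x_2^2+\dots+x_m^2)$. Let $t_k=2^{-k}$ and $r_k=t_k\,\omega(t_k)^{1/2}$. Choose small numbers $\delta_k>0$ such that $\delta_k\to0$ and $\sum\delta_k\,\omega(t_k)^{1/2}=\infty$. Let $\chi\in C_0^\infty(-2,2)$ satisfy $\chi(z)=z$ for $|z|\le1$ and $\chi(z)\ge0$ for $z\ge0$. Define $G$ by $G''=\omega$ and $G(0)=G'(0)=0$, and set
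$$v(p,t)=\tfrac12p^2-G(t)+\sum_{k\ge0}\delta_kr_k^2\,\chi(p/r_k)\,\chi(t/t_k).$$
The $k$th term contributes to $v_{pp}$ only if $r_k<|p|<2r_k$, and then by $O(\delta_k)$. It contributes to $v_{tt}$ only if $t_k<t<2t_k$, and then by $O(\delta_k\omega(t))$. Each of these two families of intervals is disjoint.

Hence the Legendre transform $u$ of $v$ in the variable $p$ is convex, and $\det D^2u=-v_{tt}/v_{pp}$ has the required form. Moreover, $u(\cdot,t)$ has minimum value $G(t)$, attained at
$$x(t)=v_p(0,t)\ge t\sum_{t_k\ge t}\delta_k\,\omega(t_k)^{1/2}.$$
Since $0<G(t)\le Ct^2$, hypotheses H2 and H3 hold. Hypothesis H5 holds because $\omega$ is doubling.

As $t\to0$ we have $x(t)\to0$ and $x(t)/t\to\infty$. So $u=o(|X|^2)$ along a curve tangent to the $x$-axis, while $u=x^2/2$ on the axis. Since $u\ge0$, this excludes a second order Taylor expansion at $0$.
\end{proof}

Finally, let $K\subset\R^m$ be any nonempty compact convex set, with support function $\psi$, and let
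$$u=\tfrac12\dist(x,tK)^2+|X|^{2+\alpha},\qquad\alpha>0.$$
The first term is convex, and its gradient is $(p,-\psi(p))$, where $x-p$ is the projection of $x$ onto $tK$. This gradient is Lipschitz and takes values in a hypersurface. So the Hessian of the first term is bounded and singular almost everywhere, and
$$c|X|^{n\alpha}\le\det D^2u\le C|X|^\alpha\quad\mbox{in }\Om.$$
Conditions \eqref{dom}--\eqref{data} hold. Thus every $K$ occurs in Theorem \ref{T02}, and H5 cannot be dropped from Theorem \ref{T2}.

\end{document}
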